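# Sharp asymptotics for the approximation of additive random fields from function values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khartov and Zani found the asymptotics, as $d\to\infty$, of the number of linear functionals needed to approximate $Y_d(t)=X_1(t_1)+\dots+X_d(t_d)$ with a given relative mean-square error. We remove their eigenfunction and monotonicity assumptions and obtain a necessary and sufficient condition. Our main result is that the same asymptotics, *including the leading constant*, holds when only function values may be used. For this we assume that the individual coordinates need $o(\sqrt n)$ eigenfunctions, where $n$ is the complexity, and that their variances are not too peaked. The exponent $1/2$ is optimal. The sampling points are built from lines in finite affine planes.

## 1. Introduction

### 1.1 Setting

Let $X_1,X_2,\dots$ be real, measurable, centred, pairwise uncorrelated processes on $[0,1]$ with continuous covariance functions. Put
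$$Y_d(t)=\sum_{j=1}^dX_j(t_j),\qquad \Lambda_d=\mathbb E\|Y_d\|^2 .$$
Unmarked norms of functions are $L_2$-norms for Lebesgue measure.

We approximate $Y_d$ by $\sum_{i=1}^n\mathcal L_i(Y_d)h_i$ with fixed $h_i\in L_2([0,1]^d)$. Let $e_d^{\rm all}(n)$ be the infimum of the root-mean-square error when the $\mathcal L_i$ are continuous linear functionals. Let $e_d^{\rm std}(n)$ be the infimum when they are evaluations at deterministic points. Define
$$n_d^{*}(\varepsilon)=\min\{n\ge1:\ e_d^*(n)^2\le\varepsilon^2\Lambda_d\},\qquad *\in\{{\rm all},{\rm std}\}.$$
Comparison with the orthogonal projection onto $\operatorname{span}\{h_i\}$ shows that $n_d^{\rm all}\le n_d^{\rm std}$.

Let $Z_j=X_j-\int_0^1X_j$ and $v_j(t)=\mathbb EZ_j(t)^2$. Let $\lambda_{j,1}\ge\lambda_{j,2}\ge\dots$ be the eigenvalues of the covariance operator of $Z_j$, with orthonormal eigenfunctions $\psi_{j,k}$. Set
$$\omega_j=\sum_k\lambda_{j,k}=\|v_j\|_1,\qquad S_d=\sum_{j\le d}\omega_j,\qquad \varepsilon_d^2=S_d/\Lambda_d .$$
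We consider only $d$ with $S_d>0$, and define the distribution function
$$F_d(x)=\frac1{S_d}\sum_{j\le d}\sum_k\lambda_{j,k}\,\mathbf 1\{\lambda_{j,k}\ge e^{-x}\}.$$
For any distribution function $F$, write $F^{-1}(y)=\inf\{x:F(x)\ge y\}$.

### 1.2 Previous results

**Linear functionals.** The main theorem of Khartov and Zani [1, Theorem 2] has the following hypotheses. (We absorb their sign $\mathfrak s$ into $W$.)

- **(E)** The constant function is an eigenfunction of the covariance operator of every $X_j$.
- **(A1)** $\varepsilon_d\to\varepsilon_0>0$.
- **(A2)** $\max_{j\le d}\lambda_{j,1}=o(S_d)$.
- **(U)** For some numbers $\ell_j$, the laws $U_j$ with masses $\lambda_{j,k}/\omega_j$ at the points $-\ln\lambda_{j,k}-\ell_j$ converge weakly to a law $U$.
- **(W)** For some numbers $a_d$, the laws $W_d$ with masses $\omega_j/S_d$ at the points $\ell_j-a_d$, $j\le d$, converge weakly to a law $W$.
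- **(M)** The sequence $(\ell_j)$ is monotone.

Its conclusion is that, with $F$ the distribution function of $U*W$,
$$n_d^{\rm all}(\varepsilon)\sim e^{a_d}S_d\,q_F(\varepsilon),\qquad q_F(\varepsilon):=\int_0^{1-(\varepsilon/\varepsilon_0)^2}e^{F^{-1}(y)}\,dy,\qquad 0<\varepsilon<\varepsilon_0. \tag{1}$$
The same authors later removed (E) when all $X_j$ have the same covariance [2]. Chen and Wang [3] studied tractability for Korobov marginals, which satisfy (E).

**Function values.** For homogeneous additive fields, Lifshits and Zani [4] proved a bound of the form
$$n_d^{\rm std}(\sqrt3\,\varepsilon)\le C(1+\ln\varepsilon^{-1})\,n_d^{\rm all}(\varepsilon).$$
Further comparisons follow from weighted least squares [5, 6], which can reduce the loss to constant factors in the error and in the number of points.

For fields on finite sets, the column selection theorem of Guruswami and Sinop [7] gives
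$$e^{\rm std}(N)^2\le\frac{N+1}{N+1-n}\,e^{\rm all}(n)^2\qquad(N\ge n).$$
This is optimal for general fields, up to lower-order terms. The factor diverges when $N\sim n\to\infty$, so such comparisons do not identify the leading constant of $n_d^{\rm std}$. To my knowledge, that constant was unknown even for a sum of independent Wiener processes.

### 1.3 New results

Define
$$R_d(\delta)=\min\Big\{R\in\mathbb N:\ \sum_{j\le d}\sum_{k>R}\lambda_{j,k}\le\delta S_d\Big\},\qquad \kappa_d=\frac1{S_d}\sum_{j\le d}\|v_j\|_2\ \ge1 .$$
Thus $R_d(\delta)$ eigenfunctions per coordinate capture all but a fraction $\delta$ of $S_d$. The number $\kappa_d$ equals $1$ when every $v_j$ is constant.

**Theorem 1.** *Assume (A1). Let $(a_d)$ be a real sequence and put $c_d=e^{a_d}S_d$. Consider the statements:*

- *(i) $F_d(\cdot+a_d)$ converges weakly to a distribution function $F$;*
- *(ii) $n_d^{\rm all}(\varepsilon)/c_d$ has a finite positive limit for every $\varepsilon\in(0,\varepsilon_0)$;*
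- *(iii) $n_d^{\rm std}(\varepsilon)/c_d$ has a finite positive limit for every $\varepsilon\in(0,\varepsilon_0)$.*

*(a) If $c_d\to\infty$, then (i) and (ii) are equivalent, and the limit in (ii) is $q_F(\varepsilon)$.*

*(b) Suppose that*
$$\kappa_dR_d(\delta)=o(\sqrt{c_d})\quad\text{for every }\delta>0. \tag{S}$$
*Then (i), (ii) and (iii) are equivalent, and they imply*
$$n_d^{\rm std}(\varepsilon)\sim n_d^{\rm all}(\varepsilon)\sim e^{a_d}S_d\,q_F(\varepsilon),\qquad 0<\varepsilon<\varepsilon_0 .$$

*(c) Conditions (A2), (U) and (W) imply $c_d\to\infty$ and (i), with limit law $U*W$. Hence (1) holds without (E) and (M).*

Parts (a) and (c) are elementary. Part (b) rests on the following inequality, which needs no assumptions beyond those of §1.1.

**Theorem 2.** *For all $d$, all $\varepsilon\in(0,1)$ and all $0<\delta<\varepsilon^2/4$,*
$$n_d^{\rm std}(\varepsilon)\le(1+\delta)\,n_d^{\rm all}\big(\sqrt{\varepsilon^2-4\delta}\big)+1000\,\delta^{-5}\kappa_d^2R_d(\delta)^2 .$$

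Condition (S) cannot be omitted. The growth it allows for $R_d$ is optimal up to a logarithmic factor.

**Theorem 3.** *There are independent Gaussian processes $X_j$ satisfying (E), (A1), (A2), (U), (W) and (M), with $\varepsilon_0=1$, $\kappa_d\le3$ and $\sup_\delta R_d(\delta)=O(\sqrt{c_d\ln c_d})$, such that*
$$n_d^{\rm std}(1/2)>\tfrac65\,n_d^{\rm all}(1/2)\quad\text{for all large }d.$$

In the standard examples (S) is automatic.

**Corollary 4.** *(a) Let $c_d\to\infty$. Then (S) holds if the covariances of the $X_j$ are arbitrary positive multiples of one continuous covariance. It also holds for the Korobov covariances $\alpha_j+2\beta_j\sum_{k\ge1} k^{-\sigma_j}\cos2\pi k(t-s)$ with $\inf_j\sigma_j>1$.*

*(b) In the Korobov case, suppose that $\beta_j\sim cj^{-\tau}$ with $c>0$ and $\tau<1$, that $\alpha_j/\beta_j\to\rho<\infty$, and that $\sigma_j\to\infty$. Then, for $0<\varepsilon<\varepsilon_0=(1+\rho/2)^{-1/2}$,*
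$$\lim_{d\to\infty}\frac{n_d^{\rm std}(\varepsilon)}{2d}=\begin{cases}\big(1-(\varepsilon/\varepsilon_0)^2\big)^{1/(1-\tau)},&0\le\tau<1,\\ 1-(\varepsilon/\varepsilon_0)^{2/(1-\tau)},&\tau<0.\end{cases}$$

*(c) If all $X_j$ have the same covariance, then for every fixed $\varepsilon\in(0,\varepsilon_0)$,*
$$n_d^{\rm all}(\varepsilon)=d\,\omega_1q_{F_1}(\varepsilon)+O(1),\qquad n_d^{\rm std}(\varepsilon)=d\,\omega_1q_{F_1}(\varepsilon)+O(d^{4/5}).$$

To prove Theorem 2, we replace the optimal functionals by long quadrature sums with weights $0,\pm1$ (§3). We then use additivity to compute these sums exactly, at an average cost of about one function value each (§4).

## 2. Reduction to the centred spectrum

Fix $d$. Let $\mu_1\ge\mu_2\ge\dots$ be the decreasing rearrangement of the numbers $\lambda_{j,k}$, $j\le d$. Put
$$T_d(n)=\sum_{m>n}\mu_m,\qquad N_d(y)=S_d\int_0^ye^{F_d^{-1}(z)}\,dz .$$
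The integral representation below comes from [1], and the centring from [2].

**Lemma 5.** *For $n\ge1$ we have $T_d(n)\le e_d^{\rm all}(n)^2\le T_d(n-1)$. For $0<\varepsilon<\varepsilon_d$,*
$$0\le n_d^{\rm all}(\varepsilon)-N_d(1-\varepsilon^2/\varepsilon_d^2)\le2. \tag{2}$$

*Proof.* The orthogonal projection of $Y_d$ onto the functions with zero integral is $\bar Y_d(t)=\sum_jZ_j(t_j)$. If $\lambda_{j,k}>0$, then $\psi_{j,k}$ is continuous and has zero integral. The corresponding functions $\psi_{j,k}(t_j)$ are therefore orthonormal on $[0,1]^d$. By Mercer's theorem, the covariance of $\bar Y_d$ is $\sum_{j,k}\lambda_{j,k}\psi_{j,k}(t_j)\psi_{j,k}(s_j)$, so its eigenvalues are the $\mu_m$.

Take any approximation of $Y_d$ with values in an $n$-dimensional space. Projecting it gives such an approximation of $\bar Y_d$, with no larger error. Optimality of the Karhunen–Loève expansion gives the lower bound $T_d(n)$. For the upper bound, project $Y_d$ onto the constants and the first $n-1$ eigenfunctions of $\bar Y_d$.

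Let $y_m=(\mu_1+\dots+\mu_m)/S_d$. If $\mu_m>0$, then $e^{F_d^{-1}}=1/\mu_m$ on $(y_{m-1},y_m]$, and hence $N_d(y_m)=m$. The inequality $T_d(m)\le\varepsilon^2\Lambda_d$ is equivalent to $y_m\ge1-\varepsilon^2/\varepsilon_d^2$. Its least solution is therefore $\lceil N_d(1-\varepsilon^2/\varepsilon_d^2)\rceil$, and (2) follows. ∎

## 3. Quadratures with weights $0,\pm1$

We modify the importance-sampling estimator used in [4, §2]. A random rotation of the basis makes the weights comparable in size, so that they can be rounded to $0,\pm1$.

**Lemma 6.** *Let $X$ be a centred process on $[0,1]$ with continuous covariance. Put $Z=X-\int X$ and $v(t)=\mathbb EZ(t)^2$. Let $V$ be a space of continuous functions of dimension $r\ge1$, and let $\Pi$ be the orthogonal projection onto $V$. Let $Q\in\mathbb N$ and $H\ge1$.*

*There are deterministic points $s_a,u_a\in[0,1]$, weights $w_{ka}\in\{-1,0,1\}$ and functions $h_k\in V$ such that*
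$$\mathbb E\Big\|\Pi Z-\sum_{k=1}^rh_k\sum_{a=1}^Qw_{ka}\big(X(s_a)-X(u_a)\big)\Big\|^2\le\frac{2Hr}{Q}\|v\|_2+\frac{2}{H^2}\|v\|_1\,\mathbf 1\{r>H^2\}.$$

*Proof.* Let $\Psi=(\psi_1,\dots,\psi_r)$ be an orthonormal basis of $V$, and put $m(t)=|\Psi(t)|/\sqrt r$. Then $\|m\|=1$, so $\gamma:=\int m\in(0,1]$. For $\theta\in\mathbb R^r$, let
$$\phi_\theta=\theta\cdot\Psi,\qquad \tilde\phi_\theta=\max\{-Hm,\min\{\phi_\theta,Hm\}\}.$$

Make the following random choices, independently of $X$. Let $\theta_1,\dots,\theta_r$ be a Haar-distributed orthonormal basis of $\mathbb R^r$. Write $\phi_k=\phi_{\theta_k}$ and $\tilde\phi_k=\tilde\phi_{\theta_k}$. The $\phi_k$ form an orthonormal basis of $V$. Given this basis, and independently for each $a$:

- choose $s_a$ with density $m/\gamma$;
- set $w_{ka}=\operatorname{sign}\tilde\phi_k(s_a)$ with probability $|\tilde\phi_k(s_a)|/(Hm(s_a))$, and $w_{ka}=0$ otherwise;
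- choose $u_a$ uniformly, independently of everything else.

Put $h_k=(H\gamma/Q)\phi_k$.

Fix a path $f$ of $Z$, so that $\int f=0$. Since $X$ and $Z$ have the same increments, the squared error equals $\sum_k(\langle f,\phi_k\rangle-\hat c_k)^2$, where
$$\hat c_k=\frac{H\gamma}Q\sum_aw_{ka}\big(f(s_a)-f(u_a)\big).$$

*Variance.* Given $f$ and the basis, $\hat c_k$ has mean $\langle f,\tilde\phi_k\rangle$. Its variance is at most
$$\frac{H^2\gamma^2}{Q}\,\mathbb E\big[w_{k1}^2(f(s_1)-f(u_1))^2\big]=\frac{H\gamma}Q\int_0^1|\tilde\phi_k(t)|\big(f(t)^2+\|f\|^2\big)\,dt .$$
Average over $f=Z$ and use $\|\tilde\phi_k\|\le1$. By Cauchy–Schwarz, the result is at most
$$\frac HQ(\|v\|_2+\|v\|_1)\le\frac{2H}Q\|v\|_2 .$$
Summing over $k$ gives the first term of the claimed bound.

*Bias.* The sum of the squared biases is $\sum_kb(\theta_k)^2$, where $b(\theta)=\langle f,\phi_\theta-\tilde\phi_\theta\rangle$. If $r\le H^2$, this sum vanishes, because $|\phi_\theta|\le\sqrt r\,m$ for unit vectors $\theta$.

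Suppose that $r>H^2$, so that $r\ge2$. The function $b$ is odd and Lipschitz. For each $t$ with $m(t)>0$, the set of unit vectors $\theta$ with $|\phi_\theta(t)|=Hm(t)$ has spherical measure zero. By Fubini's theorem and dominated convergence, for almost every unit vector $\theta$,
$$\nabla b(\theta)=\int_0^1f(t)\,\mathbf 1\{|\phi_\theta(t)|>Hm(t)\}\,\Psi(t)\,dt .$$
Bessel's inequality gives $|\nabla b(\theta)|^2\le\int f^2\,\mathbf 1\{|\phi_\theta|>Hm\}$.

For $\theta$ uniform on the sphere, $\mathbb E_\theta\phi_\theta(t)^2=m(t)^2$. Chebyshev's inequality therefore gives $\mathbb E_\theta|\nabla b|^2\le\|f\|^2/H^2$. Since $b$ is odd, its mean is zero. The Poincaré inequality on the unit sphere of $\mathbb R^r$, whose spectral gap is $r-1$, now yields
$$\sum_{k=1}^r\mathbb E\,b(\theta_k)^2\le\frac r{r-1}\cdot\frac{\|f\|^2}{H^2}\le\frac{2\|f\|^2}{H^2}.$$
Averaging over $f=Z$ gives the second term.

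The bound holds on average over our random choices, so it holds for some fixed choice. ∎

## 4. Computing many quadratures at once

In this section $f(t)=\sum_{j\le d}f_j(t_j)$ is an arbitrary additive function. A *query* with support $J\subset\{1,\dots,d\}$ is a quantity
$$\sum_{j\in J}\big(f_j(s_j)-f_j(u_j)\big)$$
with prescribed points $s_j,u_j$. Each coordinate contributes at most one increment to a query. The procedures below are linear, and their evaluation points do not depend on $f$.

**Lemma 7.** *Suppose that some pairwise disjoint blocks of coordinates are given. Consider $M$ queries, each supported in one block, with at most $M_0$ queries per block. All of them can be computed from at most $M+M_0$ values of $f$.*

*Proof.* Arrange the queries in $M_0$ rounds, with at most one query per block in each round. The supports within a round are disjoint.

In each round, evaluate $f$ at the point whose $j$-th coordinate is $u_j$ if $j$ lies in one of these supports, and $0$ otherwise. For each query of the round, change $u_j$ to $s_j$ on its support only, and evaluate $f$ again. The difference of the two values is the query. The cost is one value per round and one per query. ∎

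The next lemma is the key step. It adapts the disjoint recovery sets of coding theory; compare the construction from Steiner systems of Fazeli, Vardy and Yaakobi [8]. The idea of collecting unwanted terms into few measurements is also familiar from interference alignment [9].

**Lemma 8.** *Let $p$ be a prime, let $Q\le p$, and let $J$ be a set of at most $p^2$ coordinates. For $j\in J$ and $1\le a\le Q$, fix increments $g_{j,a}=f_j(s_{j,a})-f_j(u_{j,a})$.*

*There are $Qp$ "shared" queries supported in $J$ with the following property. For every $i\in J$ and every $w\in\{-1,0,1\}^Q$, the sum $\sum_aw_ag_{i,a}$ is a linear combination of the shared queries and one further query supported in $J$.*

*Proof.* Identify $J$ with a subset of the plane $\mathbb F_p^2$. For $1\le a\le Q$ and $b\in\mathbb F_p$, put
$$J_{a,b}=\{(x,y)\in J:\ y=ax+b\},\qquad G_{a,b}=\sum_{j\in J_{a,b}}g_{j,a}.$$
The $G_{a,b}$ are the shared queries.

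Given $i$, let $b(a)$ be the unique element with $i\in J_{a,b(a)}$. Then
$$\sum_{a=1}^Qw_ag_{i,a}=\sum_{a=1}^Qw_aG_{a,b(a)}-\sum_{a=1}^Q\ \sum_{j\in J_{a,b(a)}\setminus\{i\}}w_ag_{j,a}.$$
Lines through $i$ with different slopes meet only at $i$. Hence every coordinate occurs at most once in the double sum. A weight $-1$ interchanges the two points of an increment, and a weight $0$ deletes the increment. The double sum is therefore a single query. ∎

## 5. Proof of Theorem 2

**Proposition 9.** *Let $\delta\in(0,1]$ and $R\in\mathbb N$. Let $0\le r_j\le R$ be integers, and put $n=\sum_{j\le d}r_j$. There is a linear algorithm that uses at most*
$$(1+\delta)n+1000\,\kappa_d^2R^2\delta^{-4}\min\{R,\delta^{-1}\}$$
*values of $Y_d$ and has mean-square error at most $\sum_{j\le d}\sum_{k>r_j}\lambda_{j,k}+3\delta S_d$.*

*Proof.* Decreasing $r_j$ if necessary, we may assume that $\lambda_{j,k}>0$ for all $k\le r_j$. Set
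$$H=\sqrt{\min\{R,2/\delta\}},\qquad A=\lceil2H\kappa_d/\delta\rceil,\qquad L=\lceil2A/\delta\rceil .$$
Then $A\le 3H\kappa_d/\delta$ and $1/\delta\le L\le7H\kappa_d/\delta^2$. For integers $0\le i\le\log_2R$, let
$$J_i=\{j\le d:\ 2^i\le r_j<2^{i+1}\},\qquad Q_i=2^{i+1}A\le\delta2^iL .$$

*The algorithm.* For $j\in J_i$, apply Lemma 6 to $X_j$ and $V_j=\operatorname{span}\{\psi_{j,1},\dots,\psi_{j,r_j}\}$, with parameters $Q_i$ and $H$. Call the resulting approximation $\hat Z_j\in V_j$. If $r_j=0$, put $V_j=\{0\}$ and $\hat Z_j=0$.

Estimate $I=\int Y_d$ by the average $\hat I$ of $L$ values of $Y_d$. For independent uniform points, the mean-square error of $\hat I$ is $S_d/L$. So some fixed points give $\mathbb E(I-\hat I)^2\le\delta S_d$. The output is
$$\hat Y(t)=\hat I+\sum_j\hat Z_j(t_j).$$

*The error.* Let $\Pi_j$ be the orthogonal projection onto $V_j$. By orthogonality,
$$\mathbb E\|Y_d-\hat Y\|^2=\mathbb E(I-\hat I)^2+\sum_j\sum_{k>r_j}\lambda_{j,k}+\sum_j\mathbb E\|\Pi_jZ_j-\hat Z_j\|^2 .$$
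For $j\in J_i$ we have $r_j/Q_i\le1/A$. Moreover, $r_j>H^2$ is possible only if $H^2=2/\delta$. By Lemma 6, the last sum is at most
$$\frac{2H}A\kappa_dS_d+\delta S_d\le2\delta S_d .$$
This proves the error bound.

*The cost.* We must compute $n$ quadrature sums, $r_j$ of them in coordinate $j$. The sums in a given coordinate all use the same increments, so Lemma 8 can be used.

By Bertrand's postulate, there is a prime $p_i\in[2^iL,2^{i+1}L]$. It satisfies
$$Q_i\le p_i,\qquad Lp_i\le p_i^2,\qquad Q_ip_i\le2\cdot4^iL^2 .$$
Split $J_i$ into at most $|J_i|/(Lp_i)+1$ blocks, each of size at most $Lp_i$. Apply Lemma 8 in each block. The total number of shared queries is at most
$$\sum_i\Big(\frac{|J_i|}{Lp_i}+1\Big)Q_ip_i\le\sum_i\big(\delta2^i|J_i|+2\cdot4^iL^2\big)\le\delta n+\tfrac83R^2L^2 .$$
There are $n$ further queries, one for each quadrature sum. A block in $J_i$ carries at most
$$Q_ip_i+2^{i+1}Lp_i\le6\cdot4^iL^2\le6R^2L^2$$
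queries in all.

Now apply Lemma 7 and add the $L$ values used for $\hat I$. The number of function values is at most
$$(1+\delta)n+10R^2L^2\le(1+\delta)n+490\,H^2\kappa_d^2R^2\delta^{-4}.$$
Since $H^2\le2\min\{R,\delta^{-1}\}$, the proposition follows. ∎

*Proof of Theorem 2.* Let $n=n_d^{\rm all}(\sqrt{\varepsilon^2-4\delta})$ and $R=R_d(\delta)$. Choose integers $n_j\ge0$ with $\sum_j n_j=n$ and $T_d(n)=\sum_j\sum_{k>n_j}\lambda_{j,k}$. Put $r_j=\min\{n_j,R\}$. By Lemma 5 and the definition of $R$,
$$\sum_j\sum_{k>r_j}\lambda_{j,k}\le T_d(n)+\delta S_d\le(\varepsilon^2-4\delta)\Lambda_d+\delta S_d .$$
Since $S_d\le\Lambda_d$, Proposition 9 gives mean-square error at most $\varepsilon^2\Lambda_d$ at the stated cost. ∎

## 6. Proofs of Theorem 1 and Corollary 4

Necessary and sufficient conditions of a similar kind, for logarithmic asymptotics, were obtained by Khartov [10]. Here the converse follows from convexity.

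**Preparation for (a) and (b).** In both parts $c_d\to\infty$; in (b) this follows from (S), since $\kappa_dR_d\ge1$. Put
$$G_d(y)=\frac{N_d(y)}{c_d}=\int_0^ye^{F_d^{-1}(z)-a_d}\,dz,\qquad y(\varepsilon)=1-\frac{\varepsilon^2}{\varepsilon_0^2}.$$
Each $G_d$ is convex and increasing, and $G_d(0)=0$. Its left derivative is $G_d'=e^{F_d^{-1}-a_d}$.

Each of (i), (ii) and (iii) implies that $\sup_dG_d(y)<\infty$ for every $y<1$. Under (i), we have $F_d^{-1}-a_d\to F^{-1}$ at all continuity points of $F^{-1}$ [11, Lemma 21.2], and the bound follows by monotonicity. Under (ii) or (iii), choose $\varepsilon$ with $y(\varepsilon)>y$. For large $d$, (2) then gives
$$c_dG_d(y)\le n_d^{\rm all}(\varepsilon)\le n_d^{\rm std}(\varepsilon).$$

If $y<y'<1$, convexity gives $G_d'\le G_d(y')/(y'-y)$ on $(0,y]$. Thus, under any of the three statements, the $G_d$ are uniformly Lipschitz on each interval $[0,y]$ with $y<1$. Together with (2) and (A1), this yields
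$$n_d^{\rm all}(\varepsilon)/c_d=G_d(y(\varepsilon))+o(1),\qquad0<\varepsilon<\varepsilon_0. \tag{3}$$

**Proof of (a).** Under (i), bounded convergence gives $G_d(y)\to\int_0^ye^{F^{-1}}$. By (3), statement (ii) holds with limit $q_F$.

Conversely, assume (ii). By (3), $G_d$ converges pointwise on $[0,1)$ to a convex function $G$, with $G(0)=0$ and $G>0$ on $(0,1)$. By convexity, $G_d'(y)\to G'(y)$ wherever $G$ is differentiable, hence almost everywhere. At such points $G'(y)\ge G(y)/y>0$.

Let $\eta$ be uniform on $(0,1)$. Then $F_d^{-1}(\eta)-a_d$ converges almost surely to the finite random variable $\ln G'(\eta)$. This proves (i).

**Proof of (b).** Assume any one of the three statements, and fix $\varepsilon\in(0,\varepsilon_0)$. For $0<\delta\le\varepsilon^2/8$, Theorem 2, (S) and (3) give
$$0\le\frac{n_d^{\rm std}(\varepsilon)-n_d^{\rm all}(\varepsilon)}{c_d}\le(1+\delta)\,G_d\Big(y(\varepsilon)+\frac{4\delta}{\varepsilon_0^2}\Big)-G_d(y(\varepsilon))+o(1).$$
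By the uniform Lipschitz bound, the right side is at most $C\delta+o(1)$, with $C$ independent of $d$ and $\delta$. Let $d\to\infty$ and then $\delta\to0$. We obtain $n_d^{\rm std}(\varepsilon)-n_d^{\rm all}(\varepsilon)=o(c_d)$, and (b) follows from (a).

**Proof of (c).** The sequence $\mu^{(d)}=\max_{j\le d}\lambda_{j,1}$ is positive and non-decreasing. Hence (A2) forces $S_d\to\infty$.

Denote characteristic functions by hats. The characteristic function of $F_d(\cdot+a_d)$ is
$$\sum_{j\le d}\frac{\omega_j}{S_d}\,e^{\mathrm it(\ell_j-a_d)}\,\hat U_j(t).$$
It differs from $\hat U(t)\hat W_d(t)$ by at most $S_d^{-1}\sum_{j\le d}\omega_j|\hat U_j(t)-\hat U(t)|$. This tends to zero, by (U) and $S_d\to\infty$. Now (W) and Lévy's continuity theorem give (i) with limit law $U*W$.

Choose a continuity point $x$ of $F$ with $F(x)>0$. For large $d$ we have $F_d(x+a_d)>0$, that is, $\mu^{(d)}\ge e^{-x-a_d}$. Therefore $c_d\ge e^{-x}S_d/\mu^{(d)}\to\infty$. ∎

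**Proof of Corollary 4.** (a) For multiples of one covariance, $\kappa_d$ and $R_d(\delta)$ do not depend on $d$.

In the Korobov case each $v_j$ is constant, so $\kappa_d=1$. The eigenvalues of $Z_j$ are $\beta_jk^{-\sigma_j}$, each taken twice. With $\sigma=\inf_j\sigma_j>1$, we get
$$\sum_{k>2m}\lambda_{j,k}\le\omega_j\sum_{k>m}k^{-\sigma}.$$
Hence $R_d(\delta)$ is bounded in $d$.

(b) By [1, Theorem 4], the stated limit holds for $n_d^{\rm all}$. Apply Theorem 1(b) with $c_d=d$.

(c) Here $\varepsilon_d=\varepsilon_0$ and $N_d=dN_1$, so the first formula follows from (2).

For the second, take $\delta=d^{-1/5}$ and, for large $d$, $n=n_d^{\rm all}(\sqrt{\varepsilon^2-3\delta})$. Since $N_1$ is locally Lipschitz on $[0,1)$, (2) gives
$$n=d\,\omega_1q_{F_1}(\varepsilon)+O(d\delta).$$
The $n$ largest eigenvalues can be chosen with $r_j\le R:=\lceil n/d\rceil=O(1)$ of them in each coordinate. Lemma 5 and Proposition 9 give $n_d^{\rm std}(\varepsilon)\le(1+\delta)n+O(\delta^{-4})$, which is the required upper bound. The lower bound is $n_d^{\rm std}\ge n_d^{\rm all}$. ∎

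## 7. Proof of Theorem 3

We choose the eigenspaces at random and show that there are too few sampling designs for any of them to match these eigenspaces. The counting is modelled on the usual proof that random matrices are rigid. We use two known results.

**Sign patterns** [12, Theorem 6.2.1]. Let $M\ge\nu\ge2$. Any $M$ real polynomials of degree at most $\Delta$ in $\nu$ variables take at most $(50\Delta M/\nu)^\nu$ sign patterns in $\{-,0,+\}^M$.

**Concentration** [13, Theorem 5.2.7]. Let $O$ be Haar-distributed on $SO(m)$, and let $g$ be $\ell$-Lipschitz for the Hilbert–Schmidt norm. Then $g(O)-\mathbb Eg(O)$ has sub-Gaussian norm at most an absolute constant times $\ell/\sqrt m$.

### Step 1: the processes

For a large constant $C$, put
$$m_j=2\lceil Cj\ln(j+1)\rceil,\qquad D=\sum_{j\le d}m_j\sim Cd^2\ln d .$$
For $1\le a\le m_j$, let
$$h_{j,a}(t)=\sqrt{2m_j}\,\sin(2\pi m_jt)\,\mathbf 1\{a-1\le m_jt\le a\}.$$
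For fixed $j$, these functions are continuous and orthonormal, and have zero integral. At each $t$, at most one of them is nonzero.

Let $B_j=O_j\operatorname{diag}(I_{m_j/2},-I_{m_j/2})O_j^{\mathsf T}$, where $O_j\in SO(m_j)$ will be chosen in Step 3. Let $\xi_j$ be independent centred Gaussian vectors with covariance $I+\frac12B_j$. Set
$$X_j=\sum_a\xi_{j,a}h_{j,a}.$$

The nonzero eigenvalues of $X_j=Z_j$ are $3/2$ and $1/2$, each with multiplicity $m_j/2$. The constant function is an eigenfunction with eigenvalue $0$. All six hypotheses hold with $\ell_j=a_d=0$, and $c_d=S_d=\Lambda_d=D$. From the spectrum,
$$n_d^{\rm all}(1/2)=D/2 .$$
Also $v_j\le3m_j=3\omega_j$, so $\kappa_d\le3$. Finally, $R_d(\delta)\le m_d=O(\sqrt{D\ln D})$.

Write $\xi=(\xi_1,\dots,\xi_d)\in\mathbb R^D$ and $B=B_1\oplus\dots\oplus B_d$. The map $\xi\mapsto Y_d$ is a linear isometry. Every value of $Y_d$ has the form $z\cdot\xi$, where $z$ has at most $d$ nonzero entries. Let $\mathcal P_d$ be the set of orthogonal projections onto subspaces of $\mathbb R^D$ spanned by vectors with at most $d$ nonzero entries.

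### Step 2: a small net

*For large $d$, the set $\mathcal P_d$ contains a $1$-net for the Hilbert–Schmidt norm with at most $\exp(5dD\ln D)$ elements.*

Fix a rank $N\in\{1,\dots,D\}$. Also fix $N$ sets of size $d$ that contain the supports of $N$ basis vectors. There are at most $D\cdot D^{dD}$ such choices.

Let $\Phi$ be the $N\times D$ matrix with these basis vectors as rows. It has $\nu=Nd$ free entries, and the projection onto its row space is
$$P=\frac{\Phi^{\mathsf T}\operatorname{adj}(\Phi\Phi^{\mathsf T})\,\Phi}{\det(\Phi\Phi^{\mathsf T})},\qquad\det(\Phi\Phi^{\mathsf T})>0 .$$
Consider the polynomials
$$\big(\Phi^{\mathsf T}\operatorname{adj}(\Phi\Phi^{\mathsf T})\Phi\big)_{ab}-\frac lD\det(\Phi\Phi^{\mathsf T}),\qquad1\le a,b\le D,\quad l\in\mathbb Z,\ |l|\le D .$$
There are $M=D^2(2D+1)$ of them, with $\nu\le M\le3D^3$, and their degrees are at most $2N$. Hence they take at most $(300D^3)^{dD}$ sign patterns.

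The entries of a projection lie in $[-1,1]$. Two projections with the same sign pattern therefore differ by at most $1/D$ in each entry, and so by at most $1$ in Hilbert–Schmidt norm. Choose one projection for each pattern attained by a full-rank $\Phi$, and add the zero projection. This gives a net of size at most $1+D(300D^4)^{dD}$, which proves the claim.

### Step 3: choosing the eigenspaces

*The $O_j$ can be chosen so that, for all large $d$,*
$$|\operatorname{tr}(PB)|\le D/10\quad\text{for every }P\in\mathcal P_d. \tag{4}$$

Take the $O_j$ independent and Haar-distributed. Fix a projection $P$ with diagonal blocks $P_j$, so that $\operatorname{tr}(PB)=\sum_j\operatorname{tr}(P_jB_j)$. Each term has mean zero, because $\mathbb EB_j=0$. As a function of $O_j$, it is Lipschitz with constant $2\|P_j\|_{\rm HS}\le2\sqrt{m_j}$.

The terms are thus independent and centred, with sub-Gaussian norms bounded by an absolute constant. By Hoeffding's inequality [13, Theorem 2.6.2],
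$$\mathbb P\{|\operatorname{tr}(PB)|>D/20\}\le2\exp(-c_*D^2/d)$$
for an absolute constant $c_*>0$.

We have $5dD\ln D\sim(10/C)D^2/d$. Fix $C>10/c_*$. The union bounds over the nets of Step 2 are then summable in $d$. By the Borel–Cantelli lemma, almost surely $|\operatorname{tr}(PB)|\le D/20$ on the whole net for all large $d$.

Passing from the net to $\mathcal P_d$ adds at most $\|B\|_{\rm HS}=\sqrt D$. This proves (4). Fix such a sequence $(O_j)$.

### Step 4: the error

Let $d$ be large, and suppose that at most $3D/5$ function values are observed. This is equivalent to observing $P\xi$ for some $P\in\mathcal P_d$ with $u:=\dim\ker P\ge2D/5$.

Since $B^2=I$, the inverse covariance of $\xi$ is $\frac43(I-\frac12B)$. Let $\Gamma$ be its compression to $\ker P$. Given $P\xi$, the vector $(I-P)\xi$ is Gaussian on $\ker P$ with covariance $\Gamma^{-1}$. Using $\operatorname{tr}B=0$ and (4), we get
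$$\operatorname{tr}\Gamma=\tfrac43\big(u+\tfrac12\operatorname{tr}(PB)\big)\le\tfrac43\big(u+D/20\big)\le\tfrac32u .$$
Every reconstruction from these values, linear or not, therefore has mean-square error at least
$$\operatorname{tr}\Gamma^{-1}\ge\frac{u^2}{\operatorname{tr}\Gamma}\ge\frac23u\ge\frac4{15}D>\frac14\Lambda_d .$$
Hence $n_d^{\rm std}(1/2)>3D/5=\frac65n_d^{\rm all}(1/2)$. ∎

**Remark.** The logarithmic gap between (S) and Theorem 3 remains open. We do not claim that the dependence on $\kappa_d$ and $\delta$ in Theorem 2, or the exponent $4/5$ in Corollary 4, is optimal.
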